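\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,slashed}
\newcommand{\p}{\partial}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\bfseries{\Large Exact one-loop bounds on vector-like quarks\\[2mm] in composite Higgs models}}

\vspace{4cm}
{\bfseries Abstract}
\end{center}

Vector-like quarks can supply the positive contribution to $T$ that a composite Higgs boson needs. Their effect on bottom quark observables has been studied by expansions and numerical scans. Here it is constrained by one-loop inequalities valid to all orders in $v/f$ and in the mixing angles. Let $R_T$, $R_Z$, $R_B$ be the top-sector contributions to $T$, $Z\to b\overline b$ and the $\Delta B=2$ box, divided by their Standard Model values, the last two in the gaugeless limit. For a custodial chain of bidoublets of any length, coupled through a singlet to an arbitrary custodial fermion sector,
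$$8R_Z-7R_B<R_T<R_Z<R_B ,$$
with optimal constants. The non-minimal $SO(5)/SO(4)$ model with one vector-like 5-plet can violate these relations. With custodial masses, however, it obeys $R_T-1\le C(R_B-1)$ up to an explicit remainder, with $C\to7/5$ for $v/f\to0$.
\end{titlepage}

\section{Introduction}

A Higgs boson arising as a pseudo-Goldstone boson of $SO(5)\to SO(4)$ has reduced couplings to the $W$ and the $Z$. This lowers the $T$ parameter and raises $S$, so that for a low symmetry breaking scale $f$ the Electroweak Precision Tests (EWPT) call for a positive contribution to $T$ from another source \cite{bbrv}. The natural candidates are the vector-like quarks which cut off the top loop in the Higgs mass. The same quarks correct the $Zb_L\overline b_L$ vertex and $B$ meson mixing.

Lodone \cite{lodone} examined four top sectors numerically. Three of them had no allowed point in the ranges explored. The fourth, called non-minimal, had a thin allowed region. A scan cannot tell whether such a failure persists for other parameters, or when more resonances are added. Nor does it say which property of the Lagrangian is responsible.

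In this paper I answer these questions for models whose doublet masses break the custodial symmetry only through an incomplete multiplet, as in partial compositeness. The three observables are written as integrals over a Euclidean momentum, and the integrands are compared point by point. No expansion in $v/f$, in the mixings or in $m_t/M$ is made, and no mass matrix is diagonalized.

Section \ref{previous} recalls what is known, and section \ref{formulae} derives the integral formulae. In section \ref{chain} I prove optimal inequalities for an infinite class of models, which contains the three failed ones when their masses are custodial. In section \ref{nonminimal} I prove a bound for the non-minimal model. Section \ref{data} compares the results with data, and section \ref{other} describes what lies outside the hypotheses.

\section{Summary of previous works}\label{previous}

The doublet $q_L$ is embedded in a $(2,2)_{2/3}$ of $SO(4)\times U(1)_X$, which protects $Zb_L\overline b_L$ at tree level \cite{acdp}. A bidoublet consists of a doublet $Q$ with $Y=1/6$ and a doublet $X$ with $Y=7/6$. I use $v=174$ GeV and $\xi=2v^2/f^2$. The coupling of $b_L$ to the $Z$ is $(g/c_W)(-\frac12+\frac13s_W^2+A^{bb})$. In the Standard Model (SM) the top quark gives
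\begin{equation}\label{sm}
\alpha T_{SM}=\frac{3m_t^2}{32\pi^2v^2},\qquad A^{bb}_{SM}=\frac{m_t^2}{32\pi^2v^2},\qquad T_{SM}\approx1.2 .
\end{equation}
I define $R_T=T/T_{SM}$ and $R_Z=A^{bb}/A^{bb}_{SM}$, where the numerators include the top and all the new quarks, and $\delta T=T_{SM}(R_T-1)$. As in \cite{bbrv,lodone}, $A^{bb}$ is taken in the gaugeless limit. The requirements imposed in \cite{lodone}, for $f=500$ GeV, are
\begin{equation}\label{window}
0.25\le\delta T\le0.50,\qquad R_Z=0.88\pm0.15 .
\end{equation}

That these observables are correlated is well known. For one heavy singlet the leading corrections to $R_T$ and $R_Z$ coincide \cite{cpsw}, and the same logarithm appears in $B$ mixing \cite{bbrv}. With doublets the correlation was found numerically in warped models \cite{cpsw} and in two-site models \cite{gillioz,afs,gmp}. Related analyses are \cite{ps,cdfs}. The scans of \cite{gillioz,afs} also found viable regions, in particular with a very composite $q_L$ or with several multiplets. Recently \cite{gmsv} stressed that top partners with $\Delta\rho\approx3\,\delta A^{bb}$ imitate a shift of $m_t$ at a Tera-$Z$ factory.

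Exact one-loop expressions in the mass basis exist for any number of quarks \cite{ls,afs}. They are sums of terms of both signs with large cancellations. To my knowledge no inequality among the three observables has been proved in the presence of vector-like doublets.

\section{One-loop corrections without diagonalization}\label{formulae}

All the models considered here have the following structure.
\begin{itemize}
\item There is a set of $Q$ and $X$ doublets. At $v=0$ it contains exactly one massless doublet $(t_L^0,b_L)$.
\item These doublets couple to the Higgs field through $y\,(\overline QH^c+\overline XH)\,\eta+h.c.$, where $\eta$ is an $SO(4)$ singlet. It has a component $\eta_R$ and possibly a component $\eta_L$. The massless doublet couples to $\eta_R$ with strength $\mu/v$.
\item The remaining fermions, which include $t_R$, communicate with these doublets only through $\eta$. Their Lagrangian is invariant under $SO(4)\times U(1)_X$ and is otherwise arbitrary.
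\end{itemize}
The bottom mass is neglected and the top is the lightest of the charge $2/3$ states in this sector. Four-fermion operators and vector resonances are not included.

I work in Euclidean space with $s=p^2$ and $z=i\slashed p$, so that $z^2=-s$. Chirality projectors are understood, and a Dirac fermion has kernel $\left(\begin{smallmatrix}z&m\\m&z\end{smallmatrix}\right)$. As in the form factor approach of \cite{acp}, most fields are integrated out. Here only $\eta$ is kept. Its kernel is
$$K=K_0-G_Q-G_X ,$$
where $G_Q$ and $G_X$ are $y^2v^2$ times the propagators, at $v=0$, of the doublets entering the Yukawa vertex, and $K_0$ contains everything else. Define
\begin{equation}
\PP=K^{-1},\qquad \Sigma=G_Q-G_X,\qquad V=\frac{\Sigma(z)-\Sigma(-z)}{2z},\qquad\Sigma'=\frac{d\Sigma}{dz}.
\end{equation}
These are $1\times1$ or $2\times2$ matrices, and the index 1 refers to $\eta_R$. All custodial breaking is in $\Sigma$.

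Let $m_i$ be the physical charge $2/3$ masses and $U_i$ the overlaps of the left-handed eigenstates with $t_L^0$. The $U_i$ are the couplings $Wt_ib$, and $\sum_i|U_i|^2=1$. The only mass term containing $t^0_L$ is $\mu\,\overline t{}^{\,0}_L\eta_R$. Hence, up to phases, $\mu\eta_R=\sum_iU_im_it_{iR}$, and
\begin{equation}\label{r}
\mu^2\PP_{11}=-z\,r(s),\qquad r(s)=\sum_i\frac{|U_i|^2m_i^2}{s+m_i^2}\ \ge\ r_0(s)\equiv\frac{m_t^2}{s+m_t^2}.
\end{equation}
Note that $\int_0^\infty r_0^2\,ds=m_t^2$. Below, all integrals over $s$ run from 0 to $\infty$.

\subsection{The $T$ parameter}

Switch on a constant background $gW^a_\mu=\omega_\mu$ along a single isospin direction $a$. Diagonalizing $\tau^a$ on the doublets gives
\begin{align*}
K^{(3)}&=K_0(p,\omega)-G_Q(p+\tfrac\omega2)-G_X(p-\tfrac\omega2),\\
K^{(1)}&=K_0(p,\omega)-\tfrac12\sum_\pm\left[G_Q(p\pm\tfrac\omega2)+G_X(p\pm\tfrac\omega2)\right].
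\end{align*}
By custodial symmetry $K_0(p,\omega)$ is the same in the two cases and is even in $\omega$. The determinants of the fields which have been integrated out are also the same. Therefore
$$K^{(1)}=K+O(\omega^2),\qquad K^{(3)}-K^{(1)}=-\tfrac12\,\omega\cdot\p\Sigma+O(\omega^3).$$
The energy density is $E=-N_c\int\frac{d^4p}{(2\pi)^4}\Tr\log K$, and its tree level value is $v^2\omega^2/4$. Expanding the logarithm, the term linear in $\omega$ vanishes on angular averaging, and
\begin{equation}\label{Tdirac}
\alpha T=\frac{E^{(1)}-E^{(3)}}{v^2\omega^2/4}=-\frac{N_c}{8v^2}\int\frac{d^4p}{(2\pi)^4}\,\Tr\left[\PP\,\p_\mu\Sigma\,\PP\,\p_\mu\Sigma\right].
\end{equation}
In each of the three directions orthogonal to $p$ the derivative of $\Sigma$ is $i\gamma_\perp V$, and $\gamma_\perp$ anticommutes with $z$. Along $p$ it is $i\slashed p\,\Sigma'/\sqrt s$. The spin trace gives a factor 2. With $N_c=3$,
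\begin{equation}\label{RT}
m_t^2R_T=\frac12\int s\,ds\,\left\{3\,\tr\left[\PP(-z)V\PP(z)V\right]+\tr\left[(\PP\Sigma')^2\right]\right\}.
\end{equation}

\subsection{The $Zb\overline b$ vertex}

In the gaugeless limit $A^{bb}$ is the zero momentum vertex correction of the $T_3$ current, computed with massless Goldstone bosons \cite{bbccv}. Electric charge and baryon number are not renormalized, so $T_3$ can be replaced by
$$\mathcal T=T_3-\tfrac12Q_{em}+\tfrac13 .$$
This charge vanishes on $b_L$ and on the charged Goldstone bosons, and it equals $T_3$ on the charge $2/3$ quarks. The only scalar vertex of $b_L$ is the one with $\eta_R$ and a charged Goldstone boson. A single diagram therefore survives: the self-energy
$$-\frac{\mu^2}{v^2}\int\frac{d^4p}{(2\pi)^4}\frac{\PP_{11}}{p^2},$$
with the current inserted on the fermion line.

In a background $\omega_\mu\mathcal T$ the kernel $K_0$ does not change at first order, since on fields with $U(1)_X$ charge $2/3$ one has $\mathcal T=(T_L^3-T_R^3)/2$, which is a custodial triplet. Thus $\PP$ changes by $\frac12\PP(\omega\cdot\p\Sigma)\PP$. The resulting change of the self-energy is $iA^{bb}\slashed\omega$. Averaging over the direction of $p$,
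\begin{equation}\label{RZ}
m_t^2R_Z=-\frac{\mu^2}{4}\int ds\,\left[3\,\PP(-z)V\PP(z)+\PP\Sigma'\PP\right]_{11}.
\end{equation}
The integrals (\ref{RT}) and (\ref{RZ}) converge absolutely in all the models below. For the SM, $\Sigma=m_t^2/z$ and $\PP=-z/(s+m_t^2)$, and both give 1.

\subsection{$B$ mixing}

I define
\begin{equation}\label{RB}
m_t^2R_B=\int r^2\,ds=\sum_{i,j}|U_i|^2|U_j|^2\,\frac{m_i^2m_j^2}{m_i^2-m_j^2}\log\frac{m_i^2}{m_j^2}.
\end{equation}
By (\ref{r}), $R_B\ge1$. This quantity depends only on masses and $Wb$ couplings, and it needs no assumption on flavour.

To relate it to $B$ mixing, assume as in \cite{bbrv} that the CKM matrix comes entirely from the down-type Yukawa couplings, and neglect the partners of the light quarks. The box diagram is then that of the SM with several top-like quarks. The Inami--Lim function \cite{il} is replaced by $\mathcal S=\sum_{ij}|U_i|^2|U_j|^2S_0(m_i,m_j)$, where
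$$S_0(m_i,m_j)=\int\frac{ds}{m_W^2}\,\frac{m_i^2m_j^2\;h(s/m_W^2)}{(s+m_i^2)(s+m_j^2)},\qquad h(u)=\frac14+\frac{3(1+2u)}{4(1+u)^2}.$$
Hence $\mathcal S=\int h\,r^2ds/m_W^2$, and $R_B$ is the gaugeless limit of $\mathcal S/\mathcal S_{SM}$. Since $h\ge1/4$ and $r\ge r_0$, for the physical $W$ mass one has
\begin{equation}\label{box}
\mathcal S-\mathcal S_{SM}\ \ge\ \frac{m_t^2}{4m_W^2}(R_B-1)=\frac{4\pi s_W^2}{3}\,T_{SM}\,(R_B-1).
\end{equation}

\section{An extended class of models in the top sector}\label{chain}

\subsection{Chain models}

Consider bidoublets $\Psi_0,\dots,\Psi_n$, with $n\ge1$, of alternating chirality. Neighbours are linked by nonzero $SO(4)$ symmetric masses $\Delta_1,\dots,\Delta_n$. The first multiplet is incomplete: it contains only $Q$ if it is left-handed, and only $X$ if it is right-handed. The last multiplet is left-handed, and it is the only one coupled to the Higgs field, through a right-handed singlet $\eta_R$. I call this a \emph{chain model}. Besides the chain there may be any finite number of singlets and complete custodial multiplets, in any representations, as described in section \ref{formulae}.

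The class contains:
\begin{enumerate}
\item The minimal model of \cite{bbrv,lodone}, the $SU(4)/Sp(4)$ model of \cite{lodone} and the model of \cite{cdfs}. Here $\Psi_0=X_R$ and $\Psi_1=(q,X)_L$.
\item The model with a renormalizable coupling of \cite{lodone}, section 4.1, for $m_Q=m_X$. The chain is $q_L,\Psi_R,\Psi_L$.
\item The fermion sector of any latticized five-dimensional model with a bulk bidoublet, boundary conditions $(+,+)$ for $Q_L$ and $(-,+)$ for $X_L$, and a Yukawa coupling to a singlet on the infrared brane. The warp factor and the bulk mass are arbitrary.
\end{enumerate}

Let $M_1,\dots,M_n$ be the masses at $v=0$ of all the massive doublets of the chain, of both hypercharges. Then
\begin{equation}\label{w}
\Sigma=\frac{\mu^2w(s)}{z},\qquad w=\prod_{i=1}^n\frac{M_i^2}{s+M_i^2},\qquad k\equiv-\frac{s}{w}\frac{dw}{ds}=\sum_{i=1}^n\frac{s}{s+M_i^2}.
\end{equation}
To see this, let $\mathcal H$ be the tridiagonal mass matrix on the sites $0,\dots,n$, made real by rephasing, and let $\mathcal H'$ be obtained by deleting site 0. One of the two describes the $Q$ doublets and the other the $X$ doublets. Block inversion with respect to site 0, with Cramer's rule for the corner element of $(z+\mathcal H')^{-1}$, gives
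$$\left[(z+\mathcal H)^{-1}-(z+\mathcal H')^{-1}\right]_{nn}=\frac{(\Delta_1\cdots\Delta_n)^2}{\det(z+\mathcal H)\det(z+\mathcal H')}.$$
The matrix of odd size describes $Q$ and has the only zero mode. The denominator is therefore $z\prod_i(z^2-M_i^2)$. The residue of $\Sigma$ at $z=0$ is $\mu^2$, which fixes the normalization in (\ref{w}).

Now $V=-\mu^2w/s$ and $\Sigma'=\mu^2w(1+2k)/s$. Inserting (\ref{r}) in (\ref{RT}) and (\ref{RZ}),
\begin{equation}\label{three}
\begin{aligned}
m_t^2R_T&=\int r^2\,w^2\,(1-2k-2k^2)\,ds,\\
m_t^2R_Z&=\int r^2\,w\,(1+k/2)\,ds,\\
m_t^2R_B&=\int r^2\,ds .
\end{aligned}
\end{equation}
All the dependence on $v/f$ and on the rest of the fermion sector is in the common positive weight $r^2$. For $w=1$ one recovers the familiar equality of the three corrections for singlets.

\subsection{The inequalities}

\noindent\textbf{Theorem 1.} \emph{In every chain model, for all masses and couplings,}
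\begin{equation}\label{thm1}
8R_Z-7R_B<R_T<R_Z<R_B .
\end{equation}
\emph{Equivalently, $R_B>R_Z$ and $1<(R_B-R_T)/(R_B-R_Z)<8$. The constants 1 and 8 are optimal.}

\medskip\noindent\emph{Proof.} For $s>0$ one has $k>0$. Applying $\log(1+a)\ge a/(1+a)$ to each factor of $w$ gives $0<w\le e^{-k}$. Therefore
$$w^2(1-2k-2k^2)<w<w(1+k/2)\le e^{-k}(1+k/2)<1 ,$$
which proves $R_T<R_Z<R_B$.

For the first inequality consider
$$F(w,k)=7-8w(1+k/2)+w^2(1-2k-2k^2).$$
For $0<w\le1$ it decreases with $w$, since $\p F/\p w\le-6$. Hence $F(w,k)\ge F(e^{-k},k)$. The last function vanishes at $k=0$, and
$$\frac{d}{dk}F(e^{-k},k)=4(1+k)e^{-k}\left[1-(1-k)e^{-k}\right]>0\qquad(k>0).$$
So $F>0$, and integrating with the weight $r^2$ gives the result.

For optimality take $n=1$, with $X$ of mass $M$ and no singlet other than $t_R$. Then
$$w=\frac{M^2}{s+M^2},\qquad r=\left(1+\frac{s}{\mu^2}+\frac{s}{s+M^2}\right)^{-1}.$$
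For $M\to0$ at fixed $\mu$, the first two integrals in (\ref{three}) vanish by dominated convergence, while the third tends to $\mu^2/2$. The ratio tends to 1. For $M\to\infty$ it tends to 8, by the first line of (\ref{checks}) below. \hfill$\square$

\medskip
Two consequences are worth stating. First, no arrangement of doublets in this class gives a larger $T$ than singlets with the same $m_i$ and $U_i$. Second, the combination $\Delta\rho-3A^{bb}$ considered in \cite{gmsv} receives a strictly negative fermionic contribution in the gaugeless limit.

\subsection{Comparison with known limits}

Put $u=s/(s+M^2)$ and $L=\log(M^2/m_t^2)$. To leading order in $m_t^2/M^2$,
$$\int r_0^2\,u\,ds=\frac{m_t^4}{M^2}(L-1),\qquad\int r_0^2\,u^j\,ds=\frac{m_t^4}{(j-1)M^2}\quad(j\ge2).$$
Without heavy singlets $r$ can be replaced by $r_0$ at this order, so that $R_B=1$. For a single $X$, and for a degenerate pair $Q,X$, equation (\ref{three}) gives, in units of $m_t^2/M^2$,
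\begin{equation}\label{checks}
\begin{array}{lll}
w=1-u:&R_T-1=-4\left(L-\frac{11}{6}\right),&R_Z-1=-\frac12L,\\[2mm]
w=(1-u)^2:\quad&R_T-1=-8\left(L-\frac{143}{60}\right),\quad&R_Z-1=-\left(L-\frac12\right).
\end{array}
\end{equation}
These agree, including the constants, with equations (30)--(33) of \cite{gillioz}. The doublet contribution to $R_Z$ quoted in \cite{lodone} is different, as was already noticed in \cite{gillioz}.

\section{The non-minimal model}\label{nonminimal}

\subsection{Exact expressions}

The model which passes the tests in \cite{lodone} contains one vector-like 5-plet $\Psi=(Q,X,T)$. With custodial masses $m_Q=m_X=m$, its mass terms are
\begin{equation}\label{lag}
\kappa\,\overline\Psi_L\phi\,\phi^T\Psi_R+m(\overline Q_LQ_R+\overline X_LX_R)+m_T\overline T_LT_R+\Delta_L\overline q_LQ_R+\Delta_R\overline T_Lt_R+h.c.
\end{equation}
Here $\phi$ is a unit vector, $0<\xi<1$, and the parameters are real. For $m_T=m$ this is the standard two-site model \cite{gillioz,afs}. The doublets have masses $M_X=|m|$ and $M_Q=\sqrt{m^2+\Delta_L^2}$, and I write $s_L=\Delta_L/M_Q$.

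The first term in (\ref{lag}) is equivalent to
$$\overline\Psi_L\phi\,\eta_R+\overline\eta_L\,\phi^T\Psi_R-\overline\eta_L\eta_R/\kappa+h.c.$$
with an auxiliary singlet $\eta$. Section \ref{formulae} then applies, but now the doublets of both chiralities couple to the Higgs field. I choose units and signs such that $m=1$, and define
$$x=\frac1{1+s},\qquad w=\frac{xM_Q^2}{s+M_Q^2},\qquad k=\frac{s}{s+1}+\frac{s}{s+M_Q^2},\qquad\mu^2=\frac{\xi s_L^2}{2}.$$
The propagators of $(X_L,X_R)$ and $(Q_L,Q_R)$ give
$$G_X=\frac{\xi x}{2}\begin{pmatrix}-z&1\\1&-z\end{pmatrix},\qquad G_Q=\frac{\xi}{2(s+M_Q^2)}\begin{pmatrix}-z(s+\Delta_L^2)/s&1\\1&-z\end{pmatrix}.$$
The propagator of $T$ is analogous to that of $Q$, with the chiralities exchanged, and it enters with weight $1-\xi$. It follows that
\begin{equation}
\Sigma=\mu^2w\begin{pmatrix}1/z&-1\\-1&z\end{pmatrix},\qquad K=\begin{pmatrix}zF_1&-N\\-N&zF_2\end{pmatrix},
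\end{equation}
where, with $M_R^2=m_T^2+\Delta_R^2$,
\begin{equation}\label{F}
\begin{aligned}
F_1&=\xi x+\frac{\mu^2w}{s}+\frac{1-\xi}{s+M_R^2},\\
F_2&=\xi x-\mu^2w+\frac{(1-\xi)(s+\Delta_R^2)}{s(s+M_R^2)},\\
N&=\frac1\kappa+\xi x-\mu^2w+\frac{(1-\xi)m_T}{s+M_R^2}.
\end{aligned}
\end{equation}
Both $F_1$ and $F_2$ are positive. In terms of $\zeta=sF_1/F_2$, $\nu=N/F_2$ and $r=\mu^2F_2/(sF_1F_2+N^2)$,
$$\PP=-\frac{r}{\mu^2}\begin{pmatrix}z&\nu\\\nu&z\zeta/s\end{pmatrix},\quad
V=\mu^2w\begin{pmatrix}-1/s&0\\0&1\end{pmatrix},\quad
\Sigma'=\mu^2w\begin{pmatrix}(1+2k)/s&2k/z\\2k/z&1-2k\end{pmatrix}.$$
The two traces in (\ref{RT}), multiplied by $s/(r^2w^2)$, are respectively $1+\zeta^2-2\nu^2$ and
$$-[1+2k(1-\nu)]^2-[\zeta-2k(\zeta+\nu)]^2+2[\nu+2k(1-\nu)][\nu+2k(\zeta+\nu)].$$
Collecting terms, with $\theta=\zeta-1+2\nu$,
\begin{gather}
m_t^2R_T=\int r^2w^2\,\Phi\,ds,\qquad\Phi=1+\zeta^2-2\nu^2+2k(1+\zeta)\theta-2k^2\theta^2,\label{RT2}\\
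m_t^2R_Z=\int r^2w\left[1-\nu^2+\tfrac k2(1-\nu)^2\right]ds.\label{RZ2}
\end{gather}
For $\zeta=\nu=0$ these reduce to (\ref{three}). The term $-\nu^2$ in (\ref{RZ2}) is what allows this model to escape the $Z\to b\overline b$ constraint. The box integral (\ref{RB}) has no such term.

\subsection{An upper bound on $T$}

Define
\begin{equation}
\epsilon=\frac{\xi s_L^2}{2\left[\xi+(1-\xi)\min(1,m^2/m_T^2)\right]}<\frac12,\qquad\beta=\frac{\epsilon}{1-\epsilon}<1 .
\end{equation}
If $|m_T|\le|m|$, and in particular in the $SO(5)$ symmetric case, $\epsilon\le\xi/2$.

\medskip\noindent\textbf{Theorem 2.} \emph{For all values of the parameters in (\ref{lag}),}
\begin{equation}\label{thm2}
R_T-1\ \le\ C\,(R_B-1)+\beta^2+(C-1)\,\chi\,\frac{m_t^2}{M_X^2},
\end{equation}
\emph{where}
$$C=\frac75(1+\beta)^2,\qquad\chi=\frac{2+21\beta+2\beta^2}{(1-\beta)(3+2\beta)}.$$

\medskip\noindent\emph{Proof.} The idea is to bound $w^2\Phi$ by $C$ everywhere, and by $1+\beta^2$ at the low momenta which dominate the SM term.

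\emph{Step 1: elimination of $\nu$.} In terms of $\theta$,
$$\Phi=\tfrac12(1+\zeta)^2+\theta\left[\zeta-1+2k(1+\zeta)\right]-\tfrac12(1+4k^2)\theta^2 .$$
Maximizing over $\theta$,
\begin{equation}\label{step1}
\Phi\le(1-j)+4kj\,\zeta+(1+j)\,\zeta^2,\qquad j=\frac{2k}{1+4k^2}\le\frac12 .
\end{equation}
All three coefficients are non-negative.

\emph{Step 2: a bound on $\zeta$.} Let $F_0=\xi x+(1-\xi)/(s+m_T^2)$. Since
$$\frac1{s+M_R^2}\le\frac1{s+m_T^2}\le\frac{s+\Delta_R^2}{s(s+M_R^2)},$$
equation (\ref{F}) gives $sF_1\le sF_0+\mu^2w$ and $F_2\ge F_0-\mu^2w$. Moreover $w\le x$ and $F_0\ge x[\xi+(1-\xi)\min(1,m_T^{-2})]$, so that $\mu^2w\le\epsilon F_0$. Hence $\zeta\le(s+\epsilon)/(1-\epsilon)$. With $c=1+\beta$ this reads
$$x\zeta\le d\equiv c-x .$$
Using (\ref{step1}) and $w\le x$,
\begin{equation}\label{psi}
w^2\Phi\le\psi\equiv(1-j)x^2+4kj\,xd+(1+j)d^2=c^2-\frac{2\left[xd+kc(x-d)\right]}{1+4k^2}.
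\end{equation}

\emph{Step 3: all momenta.} Put $u=1-x$. Since $M_Q\ge1$, one has $u\le k\le2u$. Since $c\le2$,
$$\frac{d-x}{c}=1-\frac{2x}{c}\le u\le\min(k,1).$$
Dropping the term $xd$ in (\ref{psi}),
$$\frac{\psi}{c^2}\le1+\frac{2k\min(k,1)}{1+4k^2}\le\frac75 .$$
Thus $\psi\le C$.

\emph{Step 4: low momenta.} With $d=\beta+u$, equation (\ref{psi}) becomes
$$\tfrac12(1+4k^2)(1+\beta^2-\psi)=u(1-\beta-u)+kc(1-\beta-2u)-4\beta k^2 .$$
For $u\le1-\beta$, use $u\ge k/2$ in the first term and $k^2\le2ku$ in the last. The right hand side is then at least
$$\tfrac k2\left[(1-\beta)(3+2\beta)-(5+20\beta)u\right].$$
This is non-negative for $u\le u_0=(1-\beta)(3+2\beta)/(5+20\beta)$, and $u_0<1-\beta$. Since $u_0/(1-u_0)=1/\chi$, it follows that $\psi\le1+\beta^2$ for $s\le1/\chi$.

\emph{Step 5: integration.} By (\ref{r}), $r^2-r_0^2\ge0$. Therefore
\begin{align*}
m_t^2R_T&\le\int\psi\,(r^2-r_0^2)\,ds+\int\psi\,r_0^2\,ds\\
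&\le C\,m_t^2(R_B-1)+(1+\beta^2)\,m_t^2+(C-1)\int_{1/\chi}^\infty r_0^2\,ds .
\end{align*}
The last integral is at most $\chi m_t^4$. Restoring the unit $M_X$ gives (\ref{thm2}). \hfill$\square$

\subsection{How far the bound can be improved}

The coefficient $7/5$ cannot be replaced by 1. Take $m_T=m=1$ and $\kappa=-5$, and let $\Delta_R\to0$ and then $\xi\to0$. In this limit $m_t$ is negligible, $\beta\to0$, and
$$\zeta=s,\qquad\nu=1-\frac{1+s}{5},\qquad r=\frac{25\mu^2}{s+16}.$$
For $M_Q\to\infty$ one has $w=x$ and $k=1-x$, so that
$$w^2\Phi=\frac75-\frac{24}{25}\,x-\frac{18}{25}\,x^2 .$$
The averages with the normalized weight $16/(s+16)^2$ are
$$\langle x\rangle=\frac{16\log16}{225}-\frac1{15}\approx0.1305,\qquad\langle x^2\rangle=\frac{17}{225}-\frac{32\log16}{3375}\approx0.0493 .$$
Hence $(R_T-1)/(R_B-1)$ approaches $1.239$. The best coefficient for $\xi\to0$ thus lies between $1.23$ and $1.4$. I have not determined it exactly.

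The same example shows that $R_T<R_Z$ fails in this model. At large $s$ the integrand of (\ref{RZ2}) tends to $-25\mu^4w(1-k/2)$. Since $\int wk\,ds=\int w\,ds$,
$$m_t^2R_Z=-\tfrac{25}{2}\mu^4\left[\log M_Q^2+O(1)\right],$$
which is negative for large $M_Q$, while $R_T>0$. Large $M_Q/M_X$ means a very composite $q_L$, one of the regimes singled out by the scan of \cite{gillioz}. Theorem 2 shows that the constraint from $B$ mixing is not evaded there.

\section{Allowed region in parameter space}\label{data}

By Theorem 1, $\delta T\ge0.25$ implies $R_Z>1.2$ in every chain model. The two requirements (\ref{window}) therefore have no overlap. For the minimal model and the $SU(4)/Sp(4)$ model this proves the numerical conclusion of \cite{lodone}, at all masses and couplings. It also shows that the conclusion is unchanged by adding singlets, by adding custodial multiplets coupled through $\eta_R$, or by lengthening the chain.

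$B$ mixing gives a stronger condition. Under the flavour assumption of section \ref{formulae}, equations (\ref{box}) and (\ref{thm1}) give for every chain model
\begin{equation}\label{dms}
\frac{\Delta M_s}{\Delta M_s^{SM}}-1\ >\ \frac{4\pi s_W^2}{3\,\mathcal S_{SM}}\,\delta T\approx0.42\,\delta T ,
\end{equation}
where $\mathcal S_{SM}\approx2.3$. This relation does not use the gaugeless limit.

The values $\Delta M_s=17.765\pm0.006$ ps$^{-1}$ and $\Delta M_s^{SM}=18.23\pm0.63$ ps$^{-1}$ \cite{ablr} allow an increase of about $4.2\%$ at two standard deviations. By (\ref{box}) this means $T_{SM}(R_B-1)\lesssim0.10$, and so $\delta T\lesssim0.10$ in chain models.

For the non-minimal model take $|m_T|\le|m|$ and $M_X\ge1.3$ TeV, as required by searches for $X^{5/3}\to Wt$ \cite{cms}. Theorem 2 then gives
\begin{align*}
\xi\le0.10:&\qquad\delta T\le1.56\,T_{SM}(R_B-1)+0.016\lesssim0.17 ,\\
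\xi\le0.25:&\qquad\delta T\le1.83\,T_{SM}(R_B-1)+0.057\lesssim0.24 .
\end{align*}
These limits on $\delta T$ are indicative. They omit QCD corrections to the new contributions, they depend on the input for $|V_{cb}|$, and they assume that no other source of $\Delta B=2$ cancels the box. The two theorems do not depend on these inputs.

\section{Alternative models}\label{other}

Some restriction on the doublet masses is necessary. Consider the renormalizable model of \cite{lodone} with $m_Q\ne m_X$, and let $B=m_Q/\Delta_L$. The derivation of (\ref{three}) still holds, with
$$w=\frac{(1+B^2)M_X^2}{s+M_X^2}-\frac{B^2M_Q^2}{s+M_Q^2},\qquad k=-\frac sw\frac{dw}{ds}.$$
The condition $dw/ds\le0$ reads $M_X(s+M_Q^2)\ge m_Q(s+M_X^2)$. It holds for all $s$ precisely when
$$m_Q\le M_X\le M_Q^2/m_Q .$$
In this whole range $0<w<1$ and $k>0$ for $s>0$, so $R_T<R_Z$ remains true. If instead $X$ is decoupled, one finds at leading order, in units of $m_t^2/M_Q^2$ and with $L=\log(M_Q^2/m_t^2)$,
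$$R_T-1=4B^2\left(L-\tfrac32+\tfrac13B^2\right),\qquad R_Z-1=\tfrac12B^2L,\qquad R_B-1=0 .$$
The first expression agrees with \cite{lodone} and the second with \cite{cpsw}. The ordering of Theorem 1 is reversed.

The sample points of the non-minimal model listed in \cite{lodone} all have $m_X>1.6\,m_Q$. They break the custodial symmetry explicitly in the heavy sector, and Theorem 2 does not apply to them. The theorems also do not cover general mixing among several 5-plets \cite{afs}. Nor do they cover the independent derivative couplings and four-fermion operators of \cite{gmp}; the latter are known to remove the correlation between $T$ and $A^{bb}$.

\section{Conclusions}

The one-loop corrections to $T$, $Z\to b\overline b$ and $B$ mixing have been written as integrals with a common positive weight, fixed by the masses and $Wb$ couplings of the charge $2/3$ quarks. This turns the correlation seen in earlier expansions and scans into the inequalities collected in the following Table.

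\begin{center}
\begin{tabular}{|l|l|}\hline
Model & One-loop constraint\\\hline\hline
Chain, any number of resonances & $8R_Z-7R_B<R_T<R_Z<R_B$\\\hline
Non-minimal, $m_Q=m_X$ & $R_T-1\le C(R_B-1)+\beta^2+(C-1)\chi\,m_t^2/M_X^2$\\\hline
\end{tabular}
\end{center}

In chain models the constants are optimal, and the failure to meet (\ref{window}) is independent of the spectrum. The non-minimal model can avoid the $Z\to b\overline b$ constraint because the Higgs field couples to doublets of both chiralities. With custodial masses, however, any contribution to $T$ above the remainder in (\ref{thm2}) increases the $B$ mixing box by a calculable minimum amount.

\end{document}
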